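# Corkscrew geodesics are shortest for every self-intersection number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a closed geodesic with $k\ge 1$ self-intersections on an orientable hyperbolic surface has length at least $2\operatorname{arccosh}(2k+1)$. Equality holds only for corkscrew geodesics on the thrice-punctured sphere. This settles a problem of Basmajian for all $k$. We also show that on every hyperbolic surface, a shortest closed geodesic with at least $k$ self-intersections has at most $k+1$ of them. Both results rest on a topological theorem: every non-simple closed geodesic has a taut smoothing.

## 1. Introduction

Hyperbolic surfaces are complete and orientable, of any topological type. Closed geodesics are primitive. A point lying on $m$ branches of a geodesic counts as $\binom m2$ self-intersections.

Neumann-Coto and Scott [NS] studied what the length of a closed geodesic alone says about the way it crosses itself, and they bounded the angles of the crossings. The basic problem of this kind, posed by Basmajian [Ba], concerns the number of crossings: find the least length $M_k$ of a closed geodesic with at least $k$ self-intersections, over all hyperbolic surfaces.

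Let
$$P=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad Q=\begin{pmatrix}1&0\\2&1\end{pmatrix},\qquad \Gamma(2)=\langle P,Q\rangle ,$$
so that $Y=\mathbb H^2/\Gamma(2)$ is the thrice-punctured sphere. A *corkscrew* is the geodesic of $P^kQ$ for some $k\geq1$, or its image under an isometry of $Y$. It has $k$ self-intersections and length $2\operatorname{arccosh}(2k+1)$ [Ba].

It has been conjectured that $M_k=2\operatorname{arccosh}(2k+1)$ for all $k$; see [S1, Conjecture 1.1]. The following was known.

- The growth of $M_k$ is logarithmic (Basmajian [Ba]), and $M_k\sim2\log k$ (Shen–Wang [SW]).
- The conjecture holds for $k=1$ (Yamada [Yam]) and for $k=2$ (Shen [S2]).
- It holds for $k\ge10^{13350}$ (Basmajian–Parlier–Vo [BPV]), a threshold lowered to $k>1750$ by Shen [S1].

We prove the whole conjecture, with its equality case. The proof is a single induction on $k$ and uses none of these cases.

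**Theorem A.** *A closed geodesic $\gamma$ with $k\ge1$ self-intersections on a hyperbolic surface $X$ satisfies*
$$\ell(\gamma)\ \ge\ 2\operatorname{arccosh}(2k+1).$$
*Equality holds if and only if $X$ is the thrice-punctured sphere and $\gamma$ is a corkscrew.*

A companion problem, going back to Basmajian and Buser, concerns a fixed surface $X$ of finite type with nonabelian fundamental group. Let $I_k(X)$ be the largest self-intersection number of a geodesic that is shortest among those with at least $k$ self-intersections.

Buser [Bu] proved $I_1=1$. Erlandsson and Parlier [EP] gave a universal upper bound of about $512k$, which Chen [Ch] improved to $(128+o(1))k$. If $X$ has a cusp, then $I_k(X)=k$ for large $k$ (Vo [Vo]). Erlandsson and Parlier conjectured that $I_k(X)/k\to1$ for every $X$. They also expected that $\limsup (I_k(X)-k)=\infty$ for compact $X$. The next theorem proves the conjecture and refutes the expectation.

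**Theorem B.** *If a closed geodesic on a hyperbolic surface has $K\ge3$ self-intersections, then some strictly shorter closed geodesic on that surface has $K-1$ or $K-2$. Hence $I_k(X)\le k+1$ for all $X$ and all $k\ge1$.*

Theorem A also gives $I_k(Y)=k$ for all $k\geq 1$. According to [S1], no surface with this property was known. We do not decide whether the value $k+1$ occurs on other surfaces.

A system of curves is *taut* if it has the least possible number of crossings in its homotopy class. A *smoothing* resolves one crossing, in either of the two possible ways.

**Theorem C.** *Every non-simple closed geodesic, slightly perturbed so as to have only double points, has a taut smoothing.*

Arenas and Neumann-Coto [AN] proved that taut smoothings exist for arcs with fixed endpoints, and for systems with two components that meet. They obtained partial results for a single closed curve. The preprint [Pa] announces $I_k=k$ by smoothing at an extremal angle. However, [AN] gives an example where such a smoothing is not taut, and [Ch] treats the problem as open. We use nothing from [Pa].

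Our method is to treat the angles as variables, constrained only by the Gauss–Bonnet inequality in each complementary disc. Hass and Scott [HS] used these inequalities as obstructions to realizing configurations by geodesics. There are more crossings than discs, so the angles can be deformed, keeping all areas fixed, until exactly one crossing degenerates. That crossing has a taut smoothing. Trace identities then give Theorem A.

## 2. Traces at a crossing

Write $X=\mathbb H^2/\Gamma$, with $\Gamma<PSL_2(\mathbb R)$ discrete and torsion-free. For $g\ne1$ in $\Gamma$, let $\ell(g)$ be its translation length, and put
$$t(g)=|\operatorname{tr}g|=2\cosh\frac{\ell(g)}2\ge2,\qquad s(g)=\sinh\frac{\ell(g)}2 .$$
For primitive $g$, let $k(g)$ be the self-intersection number of its geodesic, with $k(g)=0$ if $g$ is parabolic. The inequality of Theorem A reads $t(g)\ge4k(g)+2$.

### 2.1. Standard facts

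Let $h$ be primitive and hyperbolic. For $p,q\in\mathbb H^2$, let $d_h(p,q)$ count the lifts of the geodesic of $h$ that separate $p$ from $q$. A lift through exactly one of the two points counts $\frac12$. This is a $\Gamma$-invariant pseudometric, additive along geodesics. Put
$$i(g,h)=\lim_{n\to\infty} d_h(p,g^np)/n .$$
Then $i(g,h)\le d_h(p,gp)$, with equality if $p$ is on the axis of $g$. Also $i(g^j,h)=|j|\,i(g,h)$, and $i(g,h)=0$ for parabolic $g$. For primitive hyperbolic $g$ this is the usual symmetric intersection number, and $i(h,h)=2k(h)$.

Suppose that $g$ and $g'$ have crossing axes. Writing them as products of half-turns shows that $gg'^{\pm1}$ are hyperbolic, with axes crossing that of $g'$. Moreover
$$t(gg')+t(gg'^{-1})=t(g)t(g'),\qquad \ell(gg')<\ell(g)+\ell(g'),\qquad i(gg',h)\le i(g,h)+i(g',h).\tag{1}$$
The identity is the law of cosines. The inequalities follow by taking the crossing point as base point.

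Now let $\beta$ be a simple closed geodesic. Define $w>0$ by $s(\beta)\sinh w=1$, so that $t(\beta)=2\coth w$, and put
$$\omega(g)=w\cdot i(g,\beta).$$
By the collar lemma [Bu], distinct lifts of $\beta$ are at distance at least $2w$. Therefore
$$t(g)\ge2\cosh\omega(g).\tag{2}$$

The number $i(g,\beta)$ is the translation length of $g$ on the tree dual to the lifts of $\beta$. Hence
$$\omega(gg')\le\max\{\omega(g)+\omega(g'),\ \omega(gg'^{-1})\}.\tag{3}$$
Indeed, the first bound holds if the characteristic subtrees of $g$ and $g'$ meet, and $\omega(gg')=\omega(gg'^{-1})$ if they are disjoint [CM].

### 2.2. Loop pairs

Given nontrivial $a,b\in\Gamma$, lift them to $SL_2(\mathbb R)$ with positive traces, and put
$$x=\operatorname{tr}a,\quad y=\operatorname{tr}b,\quad T=\operatorname{tr}ab,\quad z=\operatorname{tr}ab^{-1},\quad\kappa=\operatorname{tr}[a,b].$$
Then $T+z=xy$ and $\kappa=x^2+y^2-Tz-2$.

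Call $(a,b)$ a *loop pair* if $\kappa>2$ and $T>z$. This condition is symmetric in $a$ and $b$. For a loop pair,
$$T-z=\sqrt{(x^2-4)(y^2-4)+4(\kappa-2)}.\tag{4}$$
Since $ab^{-1}\in\Gamma$, either $z\ge2$ or $z\le-2$. In the latter case we call the pair *reduced*.

**Lemma 1.**

1. *Suppose a self-intersection divides a closed geodesic of length $\ell$ into loops $a,b$ of lengths $\lambda,\mu$. Let $\phi\in(0,\pi)$ be the angle between the outgoing branches. Then $(a,b)$ is a loop pair, and*
$$x=2\cosh\tfrac\lambda2\cos\tfrac\phi2,\qquad y=2\cosh\tfrac\mu2\cos\tfrac\phi2,\qquad \kappa=2+4\sinh^2\tfrac\ell2\,\sin^2\tfrac\phi2 .$$
2. *For any loop pair, $ab$ is hyperbolic and its axis crosses a translate of itself. Moreover $\ell(a)+\ell(b)<\ell(ab)$, and $i(b,h)\le i(ab,h)$ for every primitive hyperbolic $h$.*

*Proof.* Let $H_\lambda=\operatorname{diag}(e^{\lambda/2},e^{-\lambda/2})$. Let $R_\phi$ be the rotation through $\phi$ about the point $o=\sqrt{-1}$, lifted to have trace $2\cos(\phi/2)$.

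If $x=2\rho\cosh\frac\lambda2$, $y=2\rho\cosh\frac\mu2$ and $T=2\cosh\frac\ell2$ with $\ell=\lambda+\mu$, direct calculation gives
$$\kappa=2+4(1-\rho^2)\sinh^2\tfrac\ell2.\tag{5}$$

(1) After conjugation by an isometry, $a=H_\lambda R_\phi$ and $b=R_\phi^{-1}H_\mu$. The formulas follow from (5) with $\rho=\cos(\phi/2)$. Also $T>xy/2$, so $T>z$.

(2) We have $T>xy/2\ge2$. Write $T=2\cosh(\ell/2)$. Since $2/T<x/y<T/2$, there are $\lambda,\mu>0$ with
$$\lambda+\mu=\ell,\qquad \cosh\tfrac\lambda2\big/\cosh\tfrac\mu2=x/y.$$
Put $\rho=x/(2\cosh\frac\lambda2)$. By (5), $\rho<1$, so $\rho=\cos(\phi/2)$ for some $\phi\in(0,\pi)$.

When $\kappa\ne2$, the traces $x,y,T$ determine the pair up to conjugation in $GL_2(\mathbb R)$ (Fricke; see [Go]). So we may again assume $a=H_\lambda R_\phi$ and $b=R_\phi^{-1}H_\mu$. The axes of $ab$ and $ba$ then cross at $o$, and $\ell(a)<\lambda$, $\ell(b)<\mu$. Finally, $b^{-1}o$ lies on the axis of $ab$ at distance $\mu<\ell$ from $o$. Hence $i(b,h)\le d_h(b^{-1}o,o)\le i(ab,h)$. ∎

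The next lemma is the classical trace reduction for two-generator groups; compare [Go].

**Lemma 2.** *Let $(a,b)$ be a loop pair.*

1. *If it is not reduced and $x\ge y$, then $(ab^{-1},b)$ is a loop pair. Iterating this step, interchanging the two elements when necessary, reaches a reduced pair after finitely many steps.*
2. $\kappa\ge18$.
3. *$T\ge\frac12xy+4\ge6$. Equality in the first inequality requires that $\kappa=18$ and that $a$ or $b$ is parabolic.*
4. *$T\ge|z|+4$. Equality requires that both $a$ and $b$ are parabolic.*

*Proof.* (1) The new pair has the same commutator. Its product has trace $x$, and $\operatorname{tr}ab^{-2}=yz-x$. So we need $yz<2x$. By (4) and $x\ge y$,
$$xy-2z=T-z>\frac xy(y^2-4),$$
which is that inequality. The trace of the product drops by $T-x\ge\frac12(T-z)\ge\sqrt{\kappa-2}$, so the process stops.

(2) By (1) we may assume $z\le-2$. Then $\kappa=x^2+y^2+z^2+xy|z|-2\ge18$.

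(3) Use $2T=xy+(T-z)$, equation (4), and $\kappa\geq18$.

(4) If $z\ge2$, then $T-|z|\ge8$ by equation (4). Otherwise $T-|z|=xy\ge4$. ∎

In particular every non-simple closed geodesic has $t\ge6$. For such geodesics the collar inequality (2) improves.

**Lemma 3.** *For any simple closed geodesic $\beta$ and any loop pair $(a,b)$,*
$$T\ge2\cosh\omega(ab)+4 .$$
*Thus $t(g)\ge2\cosh\omega(g)+4$ for every non-simple closed geodesic $g$.*

*Proof.* We induct on the number of steps in Lemma 2(1). If $\omega(ab)\le\omega(ab^{-1})$, use Lemma 2(4) and (2). Otherwise $\omega(ab)\le\omega(a)+\omega(b)$, by (3).

If the pair is reduced, then
$$T\ge xy+2\ge4\cosh\omega(a)\cosh\omega(b)+2\ge2\cosh\big(\omega(a)+\omega(b)\big)+4.$$

If it is not reduced, assume $x\ge y$. Induction applied to $(ab^{-1},b)$ gives
$$2\cosh\tfrac{\ell(a)}2-2\cosh\omega(a)\ge4.$$
By convexity, this remains true after adding $\omega(b)$ to both arguments. Since $\omega(b)\le\ell(b)/2$ and $\ell(a)+\ell(b)<\ell(ab)$, the claim follows. ∎

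## 3. Angle structures and taut smoothings

A *diagram* $D$ is a finite system of closed curves immersed in $X$ whose only multiple points are transverse double points, called *crossings*. The individual curves are its *components*. A *face* is a component of $X\setminus D$. A *disc face* is a face that is a relatively compact open disc. Each crossing has four corners.

An *angle structure* on $D$ assigns a number $\theta\in(0,\pi)$ to each corner, subject to two conditions:

- adjacent corners at a crossing have sum $\pi$;
- every disc face $f$ has positive *area*
$$A(f)=\sum_{\text{corners of }f}(\pi-\theta)-2\pi>0 .$$

Choose one corner at each of the $V$ crossings. The angle structures then form an open subset of $(0,\pi)^V$, and each $A(f)$ is an affine function.

**Lemma 4.** *A closed geodesic has arbitrarily small perturbations that are diagrams with an angle structure.*

*Proof.* Choose small disjoint discs about the multiple points. Inside each disc, move each branch by a small isometry, so that only double points remain. Cut the motions off smoothly just outside the discs. Assign to each corner its hyperbolic angle.

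By Gauss–Bonnet, $A(f)$ is the hyperbolic area of $f$ minus the integral of geodesic curvature along its sides. A face inside one of the small discs is a geodesic polygon, so $A(f)>0$. As the perturbation tends to zero in $C^2$, the hyperbolic areas of the other faces stay bounded below, while the total absolute curvature tends to zero. ∎

Self-intersections of a geodesic are transverse. So the crossings of this diagram correspond to those of the geodesic, with the same pairs of loops.

**Lemma 5.** *Suppose that $D$ has an angle structure. Then each component represents a nontrivial primitive element. The lifts of components to $\mathbb H^2$ are embedded lines, and any two meet at most once. Two lifts meet if and only if their stabilizers are hyperbolic with crossing axes.*

*Consequently, a component representing $g$ has exactly $k(g)$ self-crossings. If components representing $g$ and $h$ meet, they do so exactly $i(g,h)$ times. In particular $D$ is taut.*

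*Proof.* Let $\widetilde D$ be the preimage of $D$. A bounded face of $\widetilde D$ has finite, hence trivial, stabilizer. It therefore maps homeomorphically onto a face of $D$. So the disc faces of $\widetilde D$ have positive area.

The set $\widetilde D$ has no compact connected component. Otherwise take an innermost one, with $V$ crossings. Its $V+1$ bounded complementary regions are disc faces. Their total area is at most $2\pi V-2\pi(V+1)<0$, a contradiction.

Let $\Delta$ be a disc bounded by a Jordan curve in $\widetilde D$. By the preceding paragraph, $\widetilde D\cap\Delta$ is connected, so all faces in $\Delta$ are discs. Euler's formula gives
$$0<\sum_{f\subset\Delta}A(f)=\sum(\pi-\alpha)-2\pi .$$
The last sum is over the crossings where $\partial\Delta$ changes branch, and $\alpha>0$ is the total interior angle there. So $\partial\Delta$ changes branch at least three times.

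A non-injective lift would contain a Jordan curve with at most one change of branch. Two embedded lifts meeting twice would contain one with two changes. Thus lifts are embedded, components are nontrivial, and two lifts meet at most once.

If the stabilizers of two distinct lifts have a common fixed point at infinity, then by discreteness they share a nontrivial element. The lifts are then disjoint, since otherwise they would meet infinitely often. In all other cases the lifts have no common ideal endpoint. They then cross an odd number of times exactly when both stabilizers are hyperbolic and the endpoints are linked. This proves the criterion for meeting.

Suppose a lift $L$ has stabilizer $\langle h^m\rangle$, with $m\geq1$. The lines $L,hL,\dots,h^{m-1}L$ are distinct and have the same stabilizer, so they are disjoint. Thus $L$ projects to a simple closed curve representing $h^m$ in the annulus $\mathbb H^2/\langle h\rangle$. Hence $m=1$, which proves primitivity.

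The lifts of a hyperbolic component now correspond bijectively to the lifts of its geodesic, and this correspondence preserves crossing. Counting $\Gamma$-orbits of crossing pairs gives the stated numbers. These are the minimal numbers for primitive classes. ∎

Call a smoothing *good* if the resulting diagram has an angle structure.

**Lemma 6.** *Suppose that $D$ has an angle structure. Let $\xi\in\mathbb R^V$ be a nonzero vector along which no area $A(f)$ decreases. Then $D$ has a good smoothing at some crossing $v$ with $\xi_v\ne0$.*

*Proof.* Start at an angle structure and move in the direction $\xi$ until some coordinate first reaches $0$ or $\pi$. The set of angle structures is open, so we can choose the starting point so that only one coordinate $v$ does so. At that moment all areas are positive, and all angles away from $v$ lie in $(0,\pi)$.

The angles at $v$ are now $0,\pi,0,\pi$. Smooth $v$ so as to round off the two corners of angle $\pi$ and open a channel between the two corners of angle $0$. Keep all other angles.

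Rounding off a corner of angle $\pi$ does not change any area. The channel joins two faces $f_1,f_2$, possibly equal. The resulting face is a disc face only if $f_1$ and $f_2$ are distinct disc faces. In that case two exterior angles $\pi$ disappear, and so does one term $-2\pi$. The new area is therefore $A(f_1)+A(f_2)>0$. ∎

**Lemma 7.** *Let $C$ be a component of a diagram with an angle structure, and suppose that $C$ has $V\ge1$ self-crossings. Then $C$, regarded as a diagram on its own, has fewer than $V$ disc faces.*

*Proof.* Let $F$ be the number of disc faces. Their union with a regular neighbourhood of $C$ is a compact connected orientable surface of Euler characteristic $F-V$. By Lemma 5, the image of its fundamental group in $\Gamma$ contains two elements with crossing axes. So this group is nonabelian, and $F-V<0$. ∎

**Proposition 8.** *Suppose that $D$ has an angle structure.*

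1. *If $D$ has one component and at least one crossing, it has a good smoothing.*
2. *If $D$ has two components and they meet, it has a good smoothing at a crossing between them.*

*Proof.* (1) By Lemma 7 there are more variables than areas. So all areas are constant along some $\xi\ne0$. Apply Lemma 6.

(2) At each crossing between the components, increase at unit speed the angles measured counterclockwise from the first component to the second. Decrease the other two angles at unit speed. Leave the self-crossings alone.

Around a disc face, passages from the first component to the second alternate with passages from the second to the first. Their angles change in opposite senses, so every area is constant. Apply Lemma 6. ∎

Part (2) is an angle-structure version of the multi-component theorem of [AN]. Lemmas 4 and 5 together with part (1) prove **Theorem C**.

## 4. Proof of Theorem B

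Let $D$ be the diagram given by Lemma 4 for a geodesic with $K\ge3$ crossings. At a crossing with loops $a,b$, one smoothing gives the single curve $ab^{-1}$. The other gives the two curves $a$ and $b$.

If some good smoothing gives a single curve, that curve is primitive with $K-1$ self-intersections, by Lemma 5. Its geodesic is shorter, by Lemma 2(4).

Suppose some good smoothing gives two curves $a,b$ that meet. Proposition 8(2) and Lemma 5 then give a primitive curve with $K-2$ self-intersections. It represents a product of conjugates of $a$ and $b^{\pm1}$ with crossing axes. By (1) and Lemma 1(2), its geodesic has length less than $\ell(a)+\ell(b)<\ell(ab)$.

It remains to treat the case where every good smoothing gives two disjoint curves. Among all good smoothings and their components, choose a component $C$ with the least number $V$ of self-crossings. Let $C'$ be the other component of that smoothing. We claim that $V=0$. This finishes the proof, since the geodesic of $C'$ then has $K-1$ self-intersections and is shorter, by Lemma 1(2).

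Suppose $V\ge1$. The diagram $D$ is recovered from $C\sqcup C'$ by contracting an arc from $C$ to $C'$. This arc joins different boundary components of a face, so it does not separate that face. That face therefore gives a single face $f_0$ of $D$, and the other faces of $D$ are faces of $C\sqcup C'$.

Consider the disc faces of $D$, other than $f_0$, that have a corner at a self-crossing of $C$. Each has connected boundary, so it is a disc face of $C$. By Lemma 7 there are fewer than $V$ of them. Hence some $\xi\ne0$, supported on the self-crossings of $C$, preserves the areas of all disc faces of $D$ except possibly $f_0$. If $f_0$ is a disc face, choose the sign of $\xi$ so that its area does not decrease.

Lemma 6 now gives a good smoothing of $D$ at a self-crossing of $C$. By assumption it has two components. One of them is a subloop of $C$, with fewer than $V$ self-crossings. This contradicts the choice of $C$. ∎

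## 5. Proof of Theorem A

We first record a way to recognize corkscrews.

**Lemma 9.** *If a loop pair satisfies $T=\frac12xy+4$, then $X$ is isometric to $Y$ and $ab$ is a corkscrew.*

*Proof.* By Lemma 2(3) and symmetry, we may assume that $b$ is parabolic. Conjugate by an isometry so that $b=P$. If $r$ is the lower left entry of $a$, then $\operatorname{tr}aP^j=x+2rj$. Since $T-z=8$, we have $r=2$.

No element of $\Gamma$ has trace in $(-2,2)$, so $x=4j+2$ for some integer $j\ge0$. Then $aP^{-j}$ has trace $2$ and lower left entry $2$. After conjugation by a translation, it equals $Q$. So $\Gamma\supset\Gamma(2)$ and $ab=QP^{j+1}$. Finally $\Gamma=\Gamma(2)$, because $Y$ has the least possible area $2\pi$. ∎

We prove the following statement by induction on $k$.

> If $g$ is primitive and $k(g)=k$, then $t(g)\ge4k+2$. If equality holds and $k\ge1$, then $X\cong Y$ and $g$ is a corkscrew.

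The case $k=0$ is trivial. The case $k=1$ follows from Lemmas 1, 2(3) and 9.

Let $k\ge2$. Choose a good smoothing of the diagram given by Lemma 4. Let $(a,b)$ be the loop pair at its crossing, with the notation $x,y,z$ and $T=t(g)$ of §2.2.

### 5.1. The smoothing has one component

Here $ab^{-1}$ is primitive with $k-1$ self-intersections. By induction and Lemma 2(4),
$$T\ge|z|+4\ge4k+2.$$

Suppose equality holds. Then $a$ and $b$ are parabolic, $X\cong Y$, and $ab^{-1}$ is a corkscrew. Let $a$ and $b$ be the $p$-th and $q$-th powers of primitive parabolics of $\Gamma(2)$, with $p,q\ge1$.

Conjugate in $PGL_2(\mathbb Z)$ so that $a=P^p$. Let $d\ge1$ be the denominator of the fixed point of $b$. The lower left entry of $b$ is $2qd^2$, the sign being forced by $T>z$. So $T=2+4pqd^2$, that is,
$$k=pqd^2.$$

In the basis $[P],[Q]$ of $H_1(Y)$, the primitive parabolics have classes $\pm(1,0)$, $\pm(0,1)$ and $\pm(1,-1)$. Up to an isometry of $Y$, the class $[a]-[b]$ is $\pm(k-1,1)$. This is not a multiple of one cusp class. Expanding it in each pair of cusp classes shows that $\{p,q\}$ is one of
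$$\{k-1,1\},\qquad\{k,1\},\qquad\{k,k-1\}.$$
Since $k/(k-1)$ is never the square of an integer, the equation $k=pqd^2$ forces $d=1$ and $\{p,q\}=\{k,1\}$. After an integer translation, $ab$ is $P^kQ$ or $PQ^k$. Both are corkscrews.

### 5.2. The smoothing has two components

By Lemma 5, $a$ and $b$ are primitive. Let $n$ be the number of crossings between the two components. Then $k=k(a)+k(b)+n+1$. With the induction hypothesis, this gives
$$4k+2=4k(a)+4k(b)+4n+6,\qquad 4k(a)\le x-2,\qquad4k(b)\le y-2.\tag{6}$$

If $n=0$, then
$$T\ge\tfrac12xy+4\ge x+y+2\ge4k+2,$$
and Lemma 9 handles equality.

From now on $n\ge1$. So $a$ and $b$ are hyperbolic, and $n=i(a,b)$. We show that $T>4k+2$ in each of four cases.

**Case 1: $a$ and $b$ are simple.** The pair is reduced. Otherwise, by Lemmas 2(1) and 1(2), the element of larger trace would be non-simple.

Apply (2) with $\beta=b$. It gives $s(a)\ge\sinh(nw)\ge n/s(b)$, and the last inequality is strict if $n\ge2$. Hence
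$$T=xy+|z|\ge4\big(1+s(a)s(b)\big)+|z|\ge4n+6=4k+2.$$
This is strict if $n\ge2$. If $n=1$, then $ab^{-1}$ has odd intersection number with $b$, so it is not parabolic. Then $|z|>2$, and the inequality is again strict.

**Case 2: exactly one of them, say $b$, is simple.** Take $\beta=b$, and put
$$E=e^{nw},\qquad u=E+E^{-1}=2\cosh\omega(a).$$
Lemma 3 gives $x\ge u+4$.

Run the reduction of Lemma 2(1). It never replaces $b$, because a simple geodesic is not the product of a loop pair. So it ends at a reduced pair $(ab^{-J},b)$ with $J\ge0$. Put $t_j=\operatorname{tr}ab^{-j}$. Then
$$t_{-1}=T,\qquad t_0=x,\qquad t_0,\dots,t_J\ge2,\qquad t_{J+1}\le-2 .$$

Put $\omega_j=\omega(ab^{-j})$. Since $\omega(b)=0$, inequality (3) gives $\omega_{j-1}\le\max(\omega_j,\omega_{j+1})$. So $nw=\omega_0\le\max(\omega_J,\omega_{J+1})$, and (2) yields
$$t_J-t_{J+1}=|t_J|+|t_{J+1}|\ge u+2.$$

The trace identity gives $(t_{j-1}-t_j)-(t_j-t_{j+1})=(y-2)t_j$. Summing over $0\le j\le J$, we obtain
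$$T-x\ \ge\ (y-2)x+u+2\ \ge\ (y-2)(E+4)+u+2.$$

Now $y-2=2\coth w-2=4\sum_{m\ge1}e^{-2mw}$. Therefore
$$(y-2)(E+4)\ \ge\ 4\sum_{m=1}^{n-1}e^{(n-2m)w}+\frac4E+16e^{-2w}\ \ge\ 4(n-1)+\frac4E+\frac{16}{E^2},$$
where the last step applies the arithmetic–geometric mean inequality to the sum. It follows that
$$E^2\,(T-x-4n-4)\ \ge\ E^3-6E^2+5E+16 .$$
The right side equals both
$$E(E-3)^2+4(4-E)\qquad\text{and}\qquad(E+1)(E-4)^2+E(E-3).$$
The first expression is positive for $0<E<4$, and the second for $E>3$. So $T>x+4n+4\ge4k+2$, by (6).

In the remaining cases neither curve is simple, and we may assume $x\ge y\ge6$.

**Case 3: neither is simple, and the pair is not reduced.** Here $(ab^{-1},b)$ is a loop pair with product $a$. Lemma 1(2) gives
$$n=i(b,a)\le i(a,a)=2k(a).$$
Hence
$$4k+2\le3x+y-2\le\tfrac12xy+4<T.$$
The first inequality comes from (6), the second is $(x-2)(y-6)\ge0$, and the third is Lemma 2(3).

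**Case 4: neither is simple, and the pair is reduced.** Apply Proposition 8(2) to the two-component diagram. By Lemma 5, we obtain conjugates $a'$ of $a$ and $b'$ of $b^{\pm1}$, with crossing axes, such that $g'=a'b'$ is primitive and $k(g')=k-2\ge2$.

Put $c=a'b'^{-1}$, which is hyperbolic. By (1) and induction,
$$T=xy+|z|=t(g')+t(c)+|z|\ \ge\ (4k-6)+t(c)+2.\tag{7}$$

*Suppose $t(c)\ge6$.* Then $T\ge4k+2$. If equality held, then $X\cong Y$, $g'$ would be a corkscrew, $t(c)=6$, and $ab^{-1}$ would be parabolic. Since $Y$ has no simple closed geodesics, Lemmas 2(3) and 9 would show that $c$ is primitive and is also a corkscrew.

But $ab^{-1}$ is homologous to $g'$ or to $c$, and the homology class of a corkscrew is never a multiple of a cusp class. So the inequality is strict.

*Suppose $t(c)<6$.* Then $c=\beta^j$ for some simple closed geodesic $\beta$ and some $j\ge1$. Let $m=i(b,\beta)$. As $b$ is non-simple, Lemma 3 gives $\cosh(mw)\le(y-4)/2$. Thus
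$$m\le s(\beta)\sinh(mw)\le s(\beta)\,\frac{y-4}2 .$$
Since $j\,s(\beta)\le s(c)<3$, we get $i(c,b)=jm\le\frac32(y-4)$.

The axes of $c$ and $b'$ cross, and $a'=cb'$. So (1) gives
$$n\le i(c,b)+i(b,b)\le\tfrac32(y-4)+2k(b).$$
By (6),
$$4k+2\le(x-2)+3(y-2)+6(y-4)+6=x+9y-26 .$$
As $T\ge xy+2$, we conclude that
$$T-(4k+2)\ \ge\ (x-y)(y-1)+(y-5)^2+3>0 .$$

This completes the induction. Corkscrews attain equality, since $\operatorname{tr}P^kQ=4k+2$. ∎

## 6. Two further consequences

Theorem A extends to variable curvature.

**Corollary 10.** *Let $S$ be an orientable surface with nonabelian fundamental group and a complete Riemannian metric of curvature at least $-1$. If a primitive free homotopy class has minimal self-intersection number $k\ge1$, then every curve in it has length at least $2\operatorname{arccosh}(2k+1)$.*

*Proof.* Yau's Schwarz lemma [Yau] says that a holomorphic map from a complete surface of curvature at least $-1$ to a hyperbolic surface does not increase lengths. Apply it to the identity map from $S$ to the complete hyperbolic metric in the same conformal class. Then use Theorem A. ∎

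The trace computations of §2 also give sharp forms of the angle bounds in [NS]. That paper suggests that the orthogonal projection between two crossing lifts might be shorter than $\ell-c$ for a universal constant $c>0$. The best constant is $4\log2$.

**Corollary 11.** *At a self-intersection of a closed geodesic of length $\ell$, the angle $\phi$ between the outgoing branches satisfies*
$$\sinh\tfrac\ell2\,\sin\tfrac\phi2\ge2,\qquad\cosh\tfrac\ell4\,\cos\tfrac\phi2\ge1 .$$
*Each bound is attained on every corkscrew. The orthogonal projection of one lift onto a lift crossing it has length less than $\ell-4\log2$, and this constant is optimal.*

*Proof.* The two inequalities follow from Lemma 1(1), using $\kappa\ge18$, $\min(x,y)\ge2$ and $\min(\lambda,\mu)\le\ell/2$. By the formula for the angle of parallelism, the projection length $L$ satisfies
$$e^{L}=\max\left(\cot^2\tfrac\phi2,\ \tan^2\tfrac\phi2\right)<\tfrac14\sinh^2\tfrac\ell2<\tfrac1{16}e^{\ell}.$$

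The axis of $P^kQ$ is a semicircle of radius $\sqrt{k^2+k}$. For $1\le j\le k$, it crosses its translate by $P^j$ with $\sin(\phi/2)=j/\sqrt{k^2+k}$. The values $j=1$ and $j=k$ give the two equalities. For $j=1$ we have $e^L=k^2+k-1$, while $e^\ell\sim16k^2$ as $k\to\infty$. ∎
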